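\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\A}{\mathsf A}
\newcommand{\BB}{\mathsf B}
\newcommand{\CC}{\mathsf C}
\newcommand{\DD}{\mathsf D}
\newcommand{\EE}{\mathsf E}
\newcommand{\zero}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\newcommand{\two}{\mathbf 2}
\newcommand{\AAA}{\mathcal A}
\newcommand{\FFF}{\mathcal F}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\ap}[1]{\langle #1\rangle}
\newcommand{\RA}{\mathrm{RA}}
\newcommand{\MK}{\mathrm{MK}}
\newcommand{\Sat}{\mathrm{Sat}}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
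\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Absoluteness and Resurrection by Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Audrito and Viale proved that the iterated resurrection axiom $\RA_\omega(\Gamma)$ makes the theory of $H_{\gamma^+}$, with parameters, invariant under the forcings in $\Gamma$ which preserve the axiom. We prove this directly from the definition, by playing two winning strategies against each other. No determinacy is used, and $\RA_n(\Gamma)$ yields $\Sigma_{2n}$-absoluteness instead of $\Sigma_n$-absoluteness.

We also give a short proof of their consistency theorem, by iterating the opponent's best moves and looking at a stage of least rank. This proof needs no Menas functions, and it applies to the resurrection game of infinite length.
\end{abstract}

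\section{Introduction}

Forcing can change the first-order theory of $H_{\gamma^+}$. A generic absoluteness theorem singles out an axiom which prevents such changes for as long as the axiom itself is preserved. Resurrection axioms achieve this at a small cost in large cardinals: they allow a forcing to disturb the theory, provided a further forcing repairs it. The results closest to this paper are the following.

\begin{itemize}
\item Hamkins and Johnstone \cite{HJ} formulated the resurrection axioms for $H_{\mathfrak c}$, and showed many of them to be equiconsistent with an uplifting cardinal.
\item Viale \cite{V1} derived $\Sigma_2$-absoluteness from these axioms. Fuchino, Gappo and Parente \cite{FGP} generalized his result.
\item Audrito and Viale \cite{AV} defined the iterated axioms $\RA_\alpha(\Gamma)$ through a game between two players, Kill and Resurrect. They obtained full first-order absoluteness from $\RA_\omega(\Gamma)$. Their argument also appears in the survey \cite{V2}.
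\end{itemize}

The main theorem of \cite{AV} is the second assertion below, with $\gamma$ the largest cardinal preserved by $\Gamma$. It is stated there for classes closed under two-step iterations and containing the ${<}\gamma$-closed forcings. We need none of these assumptions.

\begin{thmA}
Let $\Gamma$ be a definable class of forcings, $\gamma$ an infinite cardinal, and $\BB\in\Gamma$. If $n<\omega$ and $\RA_n(\Gamma)$ holds in $V$ and in $V^\BB$, then $H_{\gamma^+}^V\prec_{2n}H_{\gamma^+}^{V^\BB}$. If $\RA_\omega(\Gamma)$ holds in both, then
\[
H_{\gamma^+}^V\prec H_{\gamma^+}^{V^\BB}.
\]
\end{thmA}

The original proof has three steps. It establishes the determinacy of clopen class games. It uses this, and a transfer of strategies to generic extensions, to characterize $\RA_\alpha(\Gamma)$ recursively. It then runs a short induction on $n$ \cite[Prop.~2.6, Prop.~3.6, Thm.~3.11]{AV}.

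We dispense with the first two steps. The hypothesis provides a strategy in $V$ and a strategy in $V^\BB$, and \emph{each reply of one is a legal challenge to the other}. Letting them alternate produces what Keisler \cite{K} calls a sandwich of structures. Along it, a counterexample to absoluteness loses one quantifier at each step. This last observation is the easy half of Keisler's theorem, and it also underlies the induction in \cite{AV}.

Most of the machinery of \cite{AV} serves the companion result, that $\RA_\alpha(\Gamma)$ is consistent relative to an $(\alpha)$-uplifting cardinal, and hence relative to a Mahlo cardinal \cite[Thm.~5.5, Prop.~4.4]{AV}. Here the saving is larger. Let $\RA_\infty(\Gamma)$ be the axiom for the game of length $\omega$. It implies every $\RA_\alpha(\Gamma)$.

\begin{thmB}
Let $\kappa$ be Mahlo or $(1)$-uplifting, and let $\Gamma$ be weakly iterable in $V_\kappa$. Then some forcing in $\Gamma^{V_\kappa}$ forces $\RA_\infty(\Gamma)$ over the Morse--Kelley model $V_{\kappa+1}$.
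\end{thmB}

Audrito and Viale build an iteration which anticipates every move of Kill. For this they need a reflection theorem for $(\alpha)$-uplifting cardinals, a further class game, and definable Menas functions. We argue by contradiction. If Kill could win from every algebra, each algebra would have a rank, and we could iterate her rank-lowering moves. Later stages of this iteration would then be replies to earlier ones, and the ranks would descend forever.

Iterating counterexamples in place of a guessing function is an idea of Apter \cite{Ap}; see also \cite{Ho}. The use of lottery sums follows Hamkins \cite{Ha}. Our ranks are the usual ordinal values of an open game (see \cite{GH} for class games), handled as in the theory of inductive definitions \cite{M}.

Section~\ref{sec:back} collects standard facts on forcing. Section~\ref{sec:abs} proves Theorem~A, using only Definition~\ref{def:arrow} and Fact~\ref{fact:basic}. Section~\ref{sec:rank} introduces the ranks, and Section~\ref{sec:con} proves Theorem~B. Section~\ref{sec:end} discusses what remains open.

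\subsection{Notation}

We work in Morse--Kelley set theory $\MK$ with global choice, although G\"odel--Bernays set theory suffices for Theorem~A. For inaccessible $\kappa$ we regard $V_{\kappa+1}$ as a model of $\MK$ whose sets form $V_\kappa$. We write $\prec_n$ for $\Sigma_n$-elementarity. Generic filters over $V$ are used in the customary way. Results of \cite{AV} are numbered as in the arXiv version.

An \emph{algebra} is a set-sized complete Boolean algebra with $\zero\ne\one$, and $\two$ is the two-element algebra. A \emph{definable class of forcings} $\Gamma$ is a first-order definable class of algebras, whose definition is reinterpreted in each generic extension. As usual, it is understood to be closed there under isomorphisms and restrictions $\BB\mapsto\BB\res b$.\footnote{Closure under restrictions is tacit in the proof of \cite[Thm.~3.11]{AV}, where a given generic filter is extended along a homomorphism which need not be injective.} A \emph{$\Gamma$-extension} of $W$ is a generic extension of $W$ by an algebra in $\Gamma^W$.

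We fix $\Gamma$ and an infinite cardinal $\gamma$, and write $H^W$ for $H_{\gamma^+}$ as computed in $W$.

\section{Backgrounds}\label{sec:back}

\subsection{Homomorphisms and quotients}

This material is the usual theory of two-step iterations; see \cite[Ch.~16]{J} and \cite[Secs.~2 and~4]{VAS}.

An \emph{arrow} $i:\BB\to\CC$ is a complete homomorphism of algebras, not necessarily injective. Its \emph{cokernel} is the positive element $\coker(i)=\bigwedge\{b:i(b)=\one\}$. If $h$ is generic for $\CC$, then $g=i^{-1}[h]$ is generic for $\BB$, and we say that $h$ \emph{extends} $g$ along $i$. A generic $g$ has such an extension exactly when $\coker(i)\in g$. In that case the quotient $\CC/g$ is an algebra in $V[g]$, and its generic filters correspond to the extensions of $g$.

\begin{definition}\label{def:arrow}
An arrow $i:\BB\to\CC$ is a \emph{$\Gamma$-arrow} if $\CC/g\in\Gamma^{V[g]}$ for every generic $g$ containing $\coker(i)$. It is \emph{elementary} if $H^{V[g]}\prec H^{V[h]}$ whenever $h$ extends $g$ along $i$.

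A \emph{reply} to a $\Gamma$-arrow $i:\BB\to\CC$ is a $\Gamma$-arrow $j:\CC\to\DD$ such that $ji$ is elementary.
\end{definition}

The $\Gamma$-arrows $\BB\to\CC$ are the witnesses for the relation $\CC\leq_\Gamma\BB$ of \cite{AV}.

\begin{fact}\label{fact:basic}
\leavevmode
\begin{enumerate}
\item Let $i:\BB\to\CC$ be a $\Gamma$-arrow and $\zero<c\le i(b)$. Then the restriction $\BB\res b\to\CC\res c$, given by $x\mapsto i(x)\wedge c$, is a $\Gamma$-arrow. The same holds for elementary arrows.
\item Let $g$ be generic for $\BB$. Every $\Gamma$-extension of $V[g]$ has the form $V[h]$, where $h$ extends $g$ along some $\Gamma$-arrow in $V$.
\end{enumerate}
\end{fact}

In (1), the new quotients are restrictions of the old ones. For (2), use the canonical arrow $\BB\to(\BB\res b)*\dot\EE$, where $\dot\EE$ names the given forcing and $b\in g$ forces $\dot\EE\in\Gamma$.

\begin{fact}\label{fact:quot}
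Let $e:\A\to\BB$ be an arrow and $g$ a generic filter containing $\coker(e)$.
\begin{enumerate}
\item An arrow $i:\BB\to\CC$ with $\coker(ie)\in g$ induces an arrow $i/g:\BB/g\to\CC/g$ in $V[g]$. If $i$ is a $\Gamma$-arrow, or is elementary, then so is $i/g$.
\item Up to an isomorphism of the target, every $\Gamma$-arrow out of $\BB/g$ in $V[g]$ is induced in this way by a $\Gamma$-arrow in $V$.
\end{enumerate}
\end{fact}

Both parts rest on the isomorphism $(\CC/g)/(h/g)\cong\CC/h$, for $h\subseteq\BB$ extending $g$. For (2), let $a\in g$ force that $\dot k:\BB/\dot g\to\dot\EE$ is a $\Gamma$-arrow, where $\dot k$ names the given one. Put $\CC=(\A\res a)*\dot\EE$, and let $i(b)$ name the image under $\dot k$ of the class of $b$.

\subsection{Weakly iterable classes}

An \emph{iteration} $\ap{\BB_\xi:\xi<\eta}$ is a commuting system of injective arrows, which we treat as inclusions. It is a \emph{$\Gamma$-iteration} if these are $\Gamma$-arrows and $\BB_0\in\Gamma$. A limit stage $\BB_\xi$ is a \emph{direct limit} if $\bigcup_{\zeta<\xi}\BB_\zeta$ is dense in it. The \emph{lottery sum} of a set of algebras is their cartesian product. Limit ordinals count as even.

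\begin{definition}\label{def:iterable}
$\Gamma$ is \emph{weakly iterable} if the following hold.
\begin{enumerate}
\item In $V$ and in its $\Gamma$-extensions, $\Gamma$ is closed under two-step iterations and lottery sums.
\item There is a first-order definable rule $\Sigma$ for choosing the even stages of an iteration. Given a $\Gamma$-iteration of even length whose even stages it has chosen, $\Sigma$ extends it to a $\Gamma$-iteration with one more algebra.
\item For some regular $\nu$, the rule $\Sigma$ takes direct limits at all stages of cofinality $\nu$. It also does so at every inaccessible $\mu>\nu$ such that all earlier algebras have size less than $\mu$.
\end{enumerate}
\end{definition}

This is the part of \cite[Def.~2.20]{AV} that we use, with the closure properties read in $\Gamma$-extensions as they are in \cite[Prop.~2.22]{AV}. That definition asks for the properties to be provable in a theory $T$, and the consistency theorem assumes $V_{\kappa+1}\models T$. So the hypotheses of that theorem make $\Gamma$ weakly iterable in $V_\kappa$ in our sense. Examples are the classes of all, of proper and of semiproper forcings. So are the stationary set preserving forcings, given a proper class of supercompact cardinals \cite[Sec.~2.3]{AV}.

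\begin{theorem}[Baumgartner; {\cite[Thm.~16.30]{J}, \cite[Sec.~3]{VAS}}]\label{thm:baum}
Let $\mu$ be regular and uncountable, and let $\ap{\BB_\xi:\xi\le\mu}$ be an iteration with $|\BB_\xi|<\mu$ for all $\xi<\mu$. Suppose that direct limits are taken at $\mu$ and at stationarily many $\xi<\mu$. Then every antichain of $\BB_\mu$ has size less than $\mu$, and consequently $\BB_\mu=\bigcup_{\xi<\mu}\BB_\xi$.
\end{theorem}

\section{Resurrection and absoluteness}\label{sec:abs}

\subsection{The resurrection game}

A \emph{clock} is an ordinal or the symbol $\infty$. We stipulate that $\beta<\infty$ for every clock $\beta$, including $\infty$.

\begin{definition}[{\cite[Defs.~3.4, 3.5, 6.3]{AV}}]
A position of the \emph{resurrection game} is a pair $(\alpha,\BB)$ of a clock and an algebra. From it, Kill chooses a clock $\beta<\alpha$ and a $\Gamma$-arrow $i:\BB\to\CC$. Resurrect must give a reply $j:\CC\to\DD$, and play continues from $(\beta,\DD)$. Resurrect wins if he is never left without a reply.

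The axiom $\RA_\alpha(\Gamma)$ says that Resurrect has a winning strategy from $(\alpha,\two)$.
\end{definition}

A smaller clock leaves Kill fewer options, so $\RA_\alpha(\Gamma)$ implies $\RA_\beta(\Gamma)$ for $\beta<\alpha$. The next lemma allows Kill to play a generic extension in place of an arrow.

\begin{lemma}\label{lem:round}
Suppose that in $V$ a reply is assigned to each $\Gamma$-arrow out of $\BB$. Let $g$ be generic for $\BB$, and let $W$ be a $\Gamma$-extension of $V[g]$. Then there are a $\Gamma$-arrow $i$, with assigned reply $j$, and an extension $G$ of $g$ along $ji$, such that $V[G]$ is a $\Gamma$-extension of $W$.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:basic}, $W=V[h]$, where $h$ extends $g$ along a $\Gamma$-arrow $\BB\to\CC$. For each positive $c\in\CC$, let $j_c$ be the reply assigned to the restriction $\BB\to\CC\res c$. Since $\zero<\coker(j_c)\le c$, these cokernels are dense in $\CC$. So $h$ contains one of them, and $h\cap(\CC\res c)$ extends along the corresponding $j_c$ to the required $G$.
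\end{proof}

\subsection{Playing two strategies against each other}

\begin{theorem}\label{thm:abs}
Let $n<\omega$. If $\RA_n(\Gamma)$ holds in $V$ and in a $\Gamma$-extension $W$ of $V$, then $H^V\prec_{2n}H^W$.
\end{theorem}

\begin{proof}
Put $W_0=V$ and $W_1=W$, and write $H_k$ for $H^{W_k}$. In each of $W_0,W_1$ start a play from $(n,\two)$, in which Resurrect follows a winning strategy and Kill lowers the clock by one at each move. We play one round in $W_0$, then one in $W_1$, and so on.

At step $k<2n$, let $\varepsilon\in\{0,1\}$ be the parity of $k$. Inductively, $W_k$ is a generic extension of $W_\varepsilon$ by the current algebra of the play in $W_\varepsilon$, and $W_{k+1}$ is a $\Gamma$-extension of $W_k$. Apply Lemma~\ref{lem:round} in $W_\varepsilon$ to $W_{k+1}$ and the replies given by the strategy. This yields the next round of that play, and an extension $W_{k+2}$ of $W_\varepsilon$ by the new algebra which is a $\Gamma$-extension of $W_{k+1}$. By the definition of a reply, $H_k\prec H_{k+2}$. Each play lasts $n$ rounds, so we obtain
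\[
H_0\subseteq H_1\subseteq\dots\subseteq H_{2n+1},
\qquad H_k\prec H_{k+2}\quad(k<2n).
\]

Call a formula with parameters in $H_k$ a \emph{discrepancy at $k$} if it is false in $H_k$ and true in $H_{k+1}$. Let $\exists x\,\psi(x)$ be a discrepancy at $k<2n$, with witness $b\in H_{k+1}$. As $H_k\prec H_{k+2}$, there is no witness in $H_{k+2}$. Hence $\neg\psi(b)$ is a discrepancy at $k+1$.

A $\Sigma_{2n}$ discrepancy at $0$ would therefore lead to a $\Sigma_0$ discrepancy at $2n$, which is impossible for transitive sets. So $\Sigma_{2n}$ formulae pass down from $H_1$ to $H_0$, and $\Pi_{2n}$ formulae pass up. By fixing a witness in $H_0$, we see that $\Sigma_{2n}$ formulae pass up as well.
\end{proof}

\begin{corollary}
If $\RA_\omega(\Gamma)$ holds in $V$ and is forced by $\BB\in\Gamma$, then $H^V\prec H^{V[G]}$ for every generic $G\subseteq\BB$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:abs} applies for every $n$.
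\end{proof}

This completes the proof of Theorem~A.

\section{Ranks and uplifting cardinals}\label{sec:rank}

From now on, all inaccessible cardinals are taken above $\gamma$, $\nu$ and the ranks of any parameters in the definitions of $\Gamma$ and $\Sigma$.

\subsection{The rank of an algebra}

Let $\kappa$ be inaccessible. In this subsection, algebras, $\Gamma$-arrows and replies are those of $V_\kappa$. For $X\subseteq V_\kappa$ let
\[
\Phi(X)=\{\BB:\text{for some $\Gamma$-arrow $i$ out of $\BB$, every reply to $i$ has its target in $X$}\}.
\]
This operator is monotone. So the sets $X_\xi=\Phi(\bigcup_{\zeta<\xi}X_\zeta)$ increase with $\xi$ and eventually reach a fixed point of $\Phi$.

\begin{definition}
The \emph{rank} $\rho(\BB)$ is the least $\xi$ such that $\BB\in X_\xi$, if there is one. We let $K_\kappa$ be the set of algebras in $V_\kappa$ which have no rank, and we put
\begin{align*}
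R_\kappa&=\{(\BB,\CC):\BB,\CC\text{ have ranks and }\rho(\BB)\le\rho(\CC)\},\\
S_\kappa&=\{\mu<\kappa:\mu\text{ is inaccessible and }\ap{V_\mu,R_\kappa\cap V_\mu}\prec\ap{V_\kappa,R_\kappa}\}.
\end{align*}
\end{definition}

Ranks are invariant under isomorphism, and the definition gives two properties.
\begin{itemize}
\item[(R1)] If $\BB$ has a rank, there is a $\Gamma$-arrow out of $\BB$ all of whose replies have targets of smaller rank. We call it a \emph{best move} at $\BB$.
\item[(R2)] If $\BB\in K_\kappa$, every $\Gamma$-arrow out of $\BB$ has a reply with target in $K_\kappa$.
\end{itemize}

\subsection{Reflection}

Large cardinals enter the proof of Theorem~B only by making $S_\kappa$ unbounded in $\kappa$. For a Mahlo cardinal this is immediate, since the $\mu$ with $\ap{V_\mu,R_\kappa\cap V_\mu}\prec\ap{V_\kappa,R_\kappa}$ form a club. The rest of this section is needed only for the uplifting case.

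\begin{definition}[{\cite[Sec.~2.1, Def.~4.1]{AV}}]
For inaccessible $\kappa\le\lambda$, write $V_{\kappa+1}\prec_{\Delta^1_1}V_{\lambda+1}$ if the two models agree on all $\Delta^1_1$ formulae with parameters in $V_\kappa$. Here a formula is $\Delta^1_1$ if $\MK$ proves it equivalent both to a $\Sigma^1_1$ and to a $\Pi^1_1$ formula.

In the \emph{uplifting game}, from a position $(\alpha,\kappa)$ the first player chooses ordinals $\beta<\alpha$ and $\theta$. The second must answer with an inaccessible $\lambda\ge\theta$ such that $V_{\kappa+1}\prec_{\Delta^1_1}V_{\lambda+1}$, and play continues from $(\beta,\lambda)$. An inaccessible $\kappa$ is \emph{$(\alpha)$-uplifting} if the second player has a strategy from $(\alpha,\kappa)$ which always provides an answer.
\end{definition}

An answer $\lambda$ given by such a strategy is $(\beta)$-uplifting, as the rest of the strategy shows.

\begin{lemma}\label{lem:reflect}
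Let $\kappa<\lambda$ be inaccessible, with $V_{\kappa+1}\prec_{\Delta^1_1}V_{\lambda+1}$. Then $K_\kappa\subseteq K_\lambda$, and $S_\kappa$ is unbounded in $\kappa$.
\end{lemma}

\begin{proof}
We first characterize the rank relation in $\MK$, letting $\Phi$ act on classes. Call a class prewellordering $\trianglelefteq$ \emph{good} if
\[
\{\BB:\BB\trianglelefteq\CC\}=\Phi(\{\BB:\BB\vartriangleleft\CC\})\quad\text{for every $\CC$ in its field.}
\]
This is a first-order condition on $\trianglelefteq$, since well-foundedness amounts to the absence of descending $\omega$-sequences.

In a good prewellordering, each proper initial segment $I$ is followed by the level $\Phi(I)\setminus I$. Given two good prewellorderings, their largest common initial segment must therefore be one of them. So the union $R$ of all good prewellorderings, which exists by class comprehension, is good. Its field $L$ satisfies $L\subseteq\Phi(L)$ by monotonicity. Equality holds, since otherwise $\Phi(L)\setminus L$ could be added as a top level. Thus $R$ is the unique good prewellordering whose field is fixed by $\Phi$. In $V_{\kappa+1}$ it is $R_\kappa$, and in $V_{\lambda+1}$ it is $R_\lambda$.

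$\MK$ also proves that $\ap{V,\in,R}$ has a unique satisfaction class $\Sat$, characterized by Tarski's conditions. So $(R,\Sat)$ is provably the only solution of a first-order condition. A first-order statement about this pair can be asserted of some solution or of every solution, so it is $\Delta^1_1$. Hence
\[
\ap{V_\kappa,R_\kappa,\Sat_\kappa}\prec\ap{V_\lambda,R_\lambda,\Sat_\lambda}.
\]
In particular $K_\kappa\subseteq K_\lambda$. Now let $\theta<\kappa$. Using $\Sat$, we can say in first-order terms that there is an inaccessible $\mu>\theta$ with $\ap{V_\mu,R\cap V_\mu}\prec\ap{V,R}$. This holds in the larger structure, with $\mu=\kappa$, so it holds in the smaller one.
\end{proof}

\section{Consistency}\label{sec:con}

We show that every algebra without a rank forces $\RA_\infty(\Gamma)$, and that some algebra in $\Gamma$ has no rank.

\subsection{Two forcing lemmas}

The first lemma passes to quotients, as in the proof of \cite[Prop.~3.6]{AV}.

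\begin{lemma}\label{lem:transfer}
Let $\ap{\AAA_\alpha}$ be a sequence of classes of algebras, indexed by clocks. Suppose that whenever $\beta<\alpha$, every $\Gamma$-arrow out of a member of $\AAA_\alpha$ has a reply with target in $\AAA_\beta$. Then every $\A\in\AAA_\alpha$ forces $\RA_\alpha(\Gamma)$.
\end{lemma}

\begin{proof}
Let $g$ be generic for $\A$. In $V[g]$, Resurrect keeps the position in the form $(\beta,\BB/g)$, where $\BB\in\AAA_\beta$ and $e:\A\to\BB$ is an arrow in $V$ with $\coker(e)\in g$. At the start $e$ is the identity, and $\A/g=\two$.

Suppose Kill plays $\beta'<\beta$ and a $\Gamma$-arrow. By Fact~\ref{fact:quot} we may take her arrow to be $i/g$, where $i:\BB\to\CC$ is a $\Gamma$-arrow in $V$ and $\coker(ie)\in g$. For $\zero<a\le\coker(ie)$, choose in $V$ a reply $j_a$ to the restriction $i_a:\BB\to\CC\res ie(a)$, with target in $\AAA_{\beta'}$. We have $\coker(j_ai_ae)\le a$, so by density one of these cokernels is in $g$. For that $a$ we have $a\in g$, so $i_a/g=i/g$. By Fact~\ref{fact:quot}, $j_a/g$ is a reply to Kill's move, and it leads to a position of the required form. Global choice turns this into a strategy.
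\end{proof}

The second lemma is a form of the lifting lemma of \cite[Lemma~17]{HJ}.

\begin{lemma}\label{lem:lift}
Let $\mu<\lambda$ be inaccessible, and let $\FFF=\ap{\BB_\xi:\xi\le\lambda}$ be an iteration. Suppose that $\FFF\res\delta\subseteq V_\delta$ and $\BB_\delta=\bigcup_{\xi<\delta}\BB_\xi$ for $\delta=\mu,\lambda$, and that $\ap{V_\mu,\FFF\res\mu}\prec\ap{V_\lambda,\FFF\res\lambda}$. Then the arrow $\BB_\mu\to\BB_\lambda$ is elementary.
\end{lemma}

\begin{proof}
Let $\delta$ be $\mu$ or $\lambda$, and let $G$ be generic for $\BB_\delta$. Each element of $H^{V[G]}$ is coded by a subset of $\gamma$. A name for this subset is given by $\gamma$ many Boolean values, which all lie in a single $\BB_\xi$ with $\xi<\delta$. Hence $H^{V[G]}=\bigcup_{\xi<\delta}H^{V[G\cap\BB_\xi]}$. So $H^{V[G]}$ consists of the values of the names in
\[
N_\delta=\{\tau\in V_\delta:\text{for some $\xi<\delta$, $\tau$ is a $\BB_\xi$-name and }\Vdash_{\BB_\xi}\tau\in H_{\gamma^+}\}.
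\]

The sets $\BB_\delta$ and $N_\delta$ are definable in $\ap{V_\delta,\FFF\res\delta}$. So are the Boolean values of atomic formulae about names in $N_\delta$, since they can be computed in any large enough $\BB_\xi$. The forcing clauses for $\neg$, $\wedge$ and $\forall$ in $H_{\gamma^+}$ quantify only over $\BB_\delta$ and $N_\delta$. So for each $\phi$, the relation
\[
p\Vdash_{\BB_\delta}\text{``}H_{\gamma^+}\models\phi(\vec\tau)\text{''}\qquad(\vec\tau\in N_\delta)
\]
is definable in $\ap{V_\delta,\FFF\res\delta}$, by the same formula for both values of $\delta$. By elementarity, whatever $p\in\BB_\mu$ forces about $H_{\gamma^+}$ and names in $N_\mu$, it also forces as a condition in $\BB_\lambda$. The forcing theorem now gives the conclusion.
\end{proof}

\subsection{Iterating the best moves}

\begin{proposition}\label{prop:descent}
Let $\kappa$ be inaccessible, with $S_\kappa$ unbounded in $\kappa$, and let $\Gamma$ be weakly iterable in $V_\kappa$. Then $K_\kappa\cap\Gamma^{V_\kappa}\ne\emptyset$.
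\end{proposition}

\begin{proof}
Suppose that every algebra in $\Gamma^{V_\kappa}$ has a rank. Working in $\ap{V_\kappa,R_\kappa}$, we define a $\Gamma$-iteration $\FFF=\ap{\BB_\xi:\xi<\kappa}$. The even stages are chosen by $\Sigma$.

Given $\BB_\xi$ with $\xi$ even, each $\BB_\xi\res p$ with $p>\zero$ is in $\Gamma$, so it has a best move by (R1). Consider all pairs $(p,i)$ such that $i:\BB_\xi\res p\to\CC_i$ is a best move, and lies in the first level of the cumulative hierarchy which contains a best move at $\BB_\xi\res p$. Put
\[
\BB_{\xi+1}=\prod_{(p,i)}\CC_i,\qquad\text{with the arrow }b\mapsto\ap{i(b\wedge p)}_{(p,i)}.
\]
This arrow is injective, since a positive $b$ is sent to $\one$ in each coordinate $(b,i)$. The quotient of $\BB_{\xi+1}$ by a generic $g\subseteq\BB_\xi$ is the lottery sum of the quotients $\CC_i/g$ with $\coker(i)\in g$. So we have a $\Gamma$-arrow, and by closure under two-step iterations we still have a $\Gamma$-iteration.

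Let $\mu\in S_\kappa$. Since $\FFF$ is definable in $\ap{V_\kappa,R_\kappa}$, we have $\FFF\res\mu\subseteq V_\mu$ and $\ap{V_\mu,\FFF\res\mu}\prec\ap{V_\kappa,\FFF}$. Definition~\ref{def:iterable}(3) and Theorem~\ref{thm:baum} give $\BB_\mu=\bigcup_{\xi<\mu}\BB_\xi$. By Lemma~\ref{lem:lift}, $\BB_\mu\to\BB_\lambda$ is elementary for all $\mu<\lambda$ in $S_\kappa$.

Now choose $\mu\in S_\kappa$ and a positive $p\in\BB_\mu$ with $\rho(\BB_\mu\res p)$ as small as possible. By construction, for some $q\le p$ in $\BB_{\mu+1}$ the restriction $\BB_\mu\res p\to\BB_{\mu+1}\res q$ is a best move. Take $\lambda>\mu$ in $S_\kappa$ and consider
\[
\BB_\mu\res p\longrightarrow\BB_{\mu+1}\res q\longrightarrow\BB_\lambda\res q.
\]
By Fact~\ref{fact:basic}(1), the second arrow is a $\Gamma$-arrow and the composite is elementary. So the second arrow is a reply to a best move, and $\rho(\BB_\lambda\res q)<\rho(\BB_\mu\res p)$. This contradicts the choice of $\mu$ and $p$.
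\end{proof}

\begin{proof}[Proof of Theorem B]
The set $S_\kappa$ is unbounded, either because $\kappa$ is Mahlo or by Lemma~\ref{lem:reflect}. Proposition~\ref{prop:descent} gives $\A\in K_\kappa\cap\Gamma^{V_\kappa}$. By (R2), Lemma~\ref{lem:transfer} applies in $V_{\kappa+1}$ with $\AAA_\alpha=K_\kappa$ for every clock $\alpha$. So $\A$ forces $\RA_\infty(\Gamma)$ over $V_{\kappa+1}$.
\end{proof}

Since $\kappa$ remains inaccessible after forcing with $\A$, the extension of $V_{\kappa+1}$ is a model of $\MK$ in which every $\RA_\alpha(\Gamma)$ holds. For $\alpha>0$ an $(\alpha)$-uplifting cardinal is $(1)$-uplifting, and $\RA_0(\Gamma)$ is trivially true. So Theorem~B implies \cite[Thm.~5.5]{AV}.

The proof in \cite{AV} also forces $\RA_\alpha(\Gamma)$ over $V$ itself. The same algebra $\A$ does this. The extra hypothesis below is the last clause of \cite[Def.~2.20]{AV}, again read in generic extensions.

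\begin{corollary}
Let $\kappa$ be $(\alpha)$-uplifting, where $\alpha>0$ is an ordinal, and let $\Gamma$ be weakly iterable in $V_\kappa$. Suppose that $V_\lambda$ computes $\Gamma$-arrows correctly whenever $\lambda\ge\kappa$ is inaccessible and $V_\kappa\prec V_\lambda$. Then some $\A\in\Gamma\cap V_\kappa$ forces $\RA_\alpha(\Gamma)$ over $V$.
\end{corollary}

\begin{proof}
For an ordinal $\beta$, let $\AAA_\beta$ be the union of the $K_\lambda$ such that $\lambda\ge\kappa$ is $(\beta)$-uplifting and $V_\kappa\prec V_\lambda$. Let $\AAA_\infty=\emptyset$. Suppose that $\BB\in K_\lambda$ for such a $\lambda$, that $\beta'<\beta$, and that $i$ is a $\Gamma$-arrow out of $\BB$. Choose a $(\beta')$-uplifting $\lambda'>\lambda$ with $i\in V_{\lambda'}$ and $V_{\lambda+1}\prec_{\Delta^1_1}V_{\lambda'+1}$. Then $\BB\in K_{\lambda'}$ by Lemma~\ref{lem:reflect}.

By (R2), $i$ has a reply in $V_{\lambda'}$ with target in $K_{\lambda'}\subseteq\AAA_{\beta'}$. This is also a reply in $V$, since generic extensions of $V_{\lambda'}$ compute $H_{\gamma^+}$ correctly. So Lemma~\ref{lem:transfer} applies, and the algebra $\A\in K_\kappa\subseteq\AAA_\alpha$ found above forces $\RA_\alpha(\Gamma)$.
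\end{proof}

\section{Concluding remarks and an open problem}\label{sec:end}

For the infinite game, the proof of Theorem~A needs no analysis of formulae. Suppose $\RA_\infty(\Gamma)$ holds in a countable transitive model and in one of its $\Gamma$-extensions. The two strategies can then be played against each other forever. The elementary chains $H_0\prec H_2\prec\cdots$ and $H_1\prec H_3\prec\cdots$ have the same union, so $H_0\prec H_1$ by the elementary chain theorem.

Audrito and Viale note that their method would give $\RA_\infty(\Gamma)$ from a suitable Menas function, which they do not construct, and they ask for the consistency strength of this axiom \cite[Question~6.4]{AV}. Theorem~B gives an upper bound. Its proof uses only one pair of inaccessible cardinals $\kappa<\lambda$ with $V_{\kappa+1}\prec_{\Delta^1_1}V_{\lambda+1}$ and $\Gamma$ weakly iterable in $V_\kappa$. We have not determined the exact strength.

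\begin{question}
For the class of proper forcings, is the consistency strength of $\MK+\RA_\infty(\Gamma)$ strictly greater than that of $\MK+\RA_\omega(\Gamma)$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Ap} A.~W. Apter, Removing Laver functions from supercompactness arguments, \emph{Math. Log. Q.} 51 (2005), 154--156.

\bibitem{AV} G.~Audrito and M.~Viale, Absoluteness via resurrection, \emph{J. Math. Log.} 17 (2017); arXiv:1404.2111.

\bibitem{FGP} S.~Fuchino, T.~Gappo and F.~Parente, Generic absoluteness revisited, arXiv:2410.15384.

\bibitem{GH} V.~Gitman and J.~D. Hamkins, Open determinacy for class games, in \emph{Foundations of Mathematics}, Contemp. Math. 690, Amer. Math. Soc., 2017.

\bibitem{Ha} J.~D. Hamkins, The lottery preparation, \emph{Ann. Pure Appl. Logic} 101 (2000), 103--146.

\bibitem{HJ} J.~D. Hamkins and T.~A. Johnstone, Resurrection axioms and uplifting cardinals, \emph{Arch. Math. Logic} 53 (2014), 463--485.

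\bibitem{Ho} P.~Holy, A short forcing argument for the proper forcing axiom using Magidor's characterization of supercompactness, note, \url{https://www.dmg.tuwien.ac.at/holy/magidor-pfa.pdf}.

\bibitem{J} T.~Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{K} H.~J. Keisler, Theory of models with generalized atomic formulas, \emph{J. Symbolic Logic} 25 (1960), 1--26.

\bibitem{M} Y.~N. Moschovakis, \emph{Elementary Induction on Abstract Structures}, North-Holland, 1974.

\bibitem{V1} M.~Viale, Martin's maximum revisited, \emph{Arch. Math. Logic} 55 (2016), 295--317.

\bibitem{V2} M.~Viale, Useful axioms, arXiv:1610.02832.

\bibitem{VAS} M.~Viale, G.~Audrito and S.~Steila, A Boolean algebraic approach to semiproper iterations, arXiv:1402.1714.

\end{thebibliography}

\end{document}
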